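\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Completeness and linewidth limit of phase-coherent
gravitational-wave mapping\\ using ground-based laser interferometers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study which gravitational-wave skies can be mapped in amplitude and
phase by interferometers on the moving Earth. Romano et
al.~\cite{Romano} showed that such detectors respond to both gradient
and curl modes, and recovered simulated 768-pixel maps. We prove that,
for a monochromatic sky, a single interferometer has no blind modes.
Earth's rotation and orbit fix any finite number of gradient
multipoles, curl multipoles and point sources. When Earth's monthly
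motion is included, the response fixes an arbitrary sky. The only
exceptions are detectors at the poles and two orientations on the
equator. For pixel maps we also bound the spread of the Fisher-matrix
eigenvalues. We then show how recovery degrades when the sky has a
finite linewidth $B$. With $N_d$ detectors and $M$ sky modes, no
estimator recovers more than a fraction $\simeq(N_d/M)(1+W/B)$ of the
power, where $W\approx2\times10^{-4}f$ is the Doppler width. In the
adiabatic limit we calculate the fraction exactly, and find that this
value is attained for large $M$. For six detectors, 768 pixels, and a
stationary background filling a 0.25~Hz bin at 100~Hz, the match
between the true and recovered skies stays below 0.07 in the limit of
long observations.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Most directional searches for a gravitational-wave background
cross-correlate pairs of detectors and return a map of
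power~\cite{AllenOttewill,Thrane,Review}. Phase-coherent mapping,
introduced for pulsar timing arrays in \cite{Gair,CvH}, aims instead at
the complex amplitudes $h_+(f,\hat k)$ and $h_\times(f,\hat k)$, or
equivalently at their gradient and curl multipoles. A basic question
for such a method is whether some skies produce no response. Gair et
al.~\cite{Gair} found this to be so for the curl modes in pulsar
timing.

Romano et al.~\cite{Romano} showed that ground-based interferometers do
respond to curl modes. They treated a moving detector as a collection
of static \emph{virtual} detectors, and recovered simulated 768-pixel
maps with networks and with one detector. A non-zero response to each
mode does not, however, exclude combinations of modes whose responses
cancel, and the rank of the response matrix was examined only
numerically.

Later work has concentrated on coherence in angle. Margalit et
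al.~\cite{Margalit} showed that propagation through large-scale
structure randomizes the phase across the sky. Renzini et
al.~\cite{Renzini} showed with mock data that phase-coherent maps lose
information when the phase varies below the angular resolution. The
method continues to be developed for pulsar
timing~\cite{Curylo,Andrianov}. For ground-based detectors two
questions have, to our knowledge, remained open. Is any part of the sky
invisible in principle? And, since both \cite{Romano} and
\cite{Renzini} use the same sky amplitudes in every time segment, how
narrow in frequency must the sky be for virtual detectors to count as
real ones?

Here we address both questions analytically. We show that:
(i) one interferometer determines a monochromatic sky uniquely, with no
limit on the number of multipoles or pixels, except in a few geometries
that we list completely;
(ii) for long observations, almost all modes of a pixel map are well
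conditioned if there are far fewer pixels than wavelengths around
Earth's orbit; and
(iii) for a sky of linewidth $B$, the motion multiplies the effective
number of detectors by at most about $1+W/B$, where $W$ is the Doppler
width, and this factor is attained.

Several of our tools are borrowed. The sidereal harmonics of the
antenna pattern are standard in continuous-wave searches~\cite{JKS}, as
is the use of Doppler modulation to separate
sources~\cite{Crowder,Pierini}. Our uniqueness problem is a tensor
version of that for Heisenberg uniqueness pairs~\cite{HMR,GJ,FGJ}, and
the reflection step in Sec.~\ref{s:arbitrary} comes from that
literature. Those results concern a scalar field, whereas an
interferometer reads only one, changing, component of a field with two
polarizations. The mode counting behind (iii) is related to sampling
theory for moving sensors and extended antennas~\cite{UV,Pizzo}, and
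uses Szeg\H{o}'s limit theorem~\cite{GS}.

Section~\ref{s:response} sets up the response of a moving
interferometer. We treat monochromatic skies in Sec.~\ref{s:complete}
and skies of finite linewidth in Sec.~\ref{s:linewidth}.
Section~\ref{s:discussion} summarizes the results and their
limitations. The longer derivations are in the appendices.

\section{Response of a moving interferometer}
\label{s:response}

\subsection{Sky and detector}

A monochromatic field has the form $H_{ab}(\vec x)e^{i2\pi ft}$, with
\be
H_{ab}(\vec x)=\int_{S^2}\dd^2\Omega_{\hat k}\,h_{ab}(\hat k)\,
e^{-i\kappa\hat k\cdot\vec x}\,,\qquad \kappa\equiv2\pi f/c>0\,,
\label{e:H}
\ee
where $h_{ab}=h_+e^+_{ab}+h_\times e^\times_{ab}$ is symmetric,
traceless and transverse to $\hat k$. The origin is the solar system
barycentre (SSB). By an \emph{arbitrary} sky we mean that
$h_{ab}\,\dd^2\Omega$ is any finite measure. This includes all
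integrable $h_+$, $h_\times$ and all absolutely summable sets of point
sources. By a \emph{finite} sky we mean a finite sum of point sources
and of the gradient and curl harmonics $Y^G_{(lm)ab}$, $Y^C_{(lm)ab}$
of \cite{Gair}. Both parametrizations used in \cite{Romano} are finite
skies.

In the small-antenna limit, an interferometer with orthogonal arms
$\hat u$, $\hat v$ has the response%
\footnote{The measured strain is the real part of $r(t)$. It determines
$r(t)$ unless $4\pi f$ is an integer combination of the angular
frequencies of Earth's motion, since otherwise $r$ and $r^*$ have no
Fourier frequency in common.}
\be
r(t)=D(t):H(\vec x(t))\,e^{i2\pi ft}\,,\qquad
D^{ab}=\tfrac12(u^au^b-v^av^b)\,,
\label{e:r}
\ee
where $D:H\equiv D^{ab}H_{ab}$. We write $F^A=D:e^A$, $A=+,\times$, for
the antenna patterns. As in \cite{Romano}, we drop corrections to $F^A$
of order $v/c$. The phase, and hence the Doppler shift, is kept
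exactly.

\subsection{Rotational, orbital and monthly motion}

Let $\hat e_3$ be Earth's axis, $\hat e_1$ the direction of the
equinox, and $\hat n=\cos\epsilon\,\hat e_3-\sin\epsilon\,\hat e_2$ the
normal to the ecliptic, with $\epsilon\approx23.4^\circ$. A detector at
latitude $\beta$ has position $\vec x=\vec X+\vec y$, where
\be
\begin{aligned}
\vec y(\varphi)&=a(\cos\varphi\,\hat e_1+\sin\varphi\,\hat e_2)
+b\,\hat e_3\,,& a&=R_E\cos\beta\,,\quad b=R_E\sin\beta\,,\\
\vec X(\psi,\chi)&=R_O\,\hat w(\psi)+R_M\,\hat w(\chi)\,,&
\hat w(\psi)&=\cos\psi\,\hat e_1+\sin\psi\,\hat n\times\hat e_1\,.
\end{aligned}
\label{e:motion}
\ee
Here $R_E$ is Earth's radius, $R_O=1$~AU, and $R_M\approx4700$~km is
the radius of Earth's monthly motion about the Earth--Moon barycentre.
Setting $R_M=0$ leaves the rotation and orbit considered in
\cite{Romano}. Note that $R_M$ exceeds a wavelength at 100~Hz, so a
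coherent analysis of real data would have to include it.

The angles $\varphi$, $\psi$, $\chi$ advance at constant rates
$\omega_E$, $\omega_O$, $\omega_M$, which we take to be rationally
independent. By the Kronecker--Weyl theorem the angles then fill their
torus densely, and long time averages equal averages over the angles.

\subsection{Sidereal harmonics}

Put $z=e^{i\varphi}$ and $\vec e_\pm=\hat e_1\pm i\hat e_2$. For a
symmetric traceless tensor $Q$, let $Q_{++}$, $Q_{+3}$, etc., denote
its contractions with these vectors and $\hat e_3$. Then
\begin{align}
|Q|^2&\equiv Q^*_{ab}Q^{ab}
=\tfrac14|Q_{++}|^2+\tfrac14|Q_{--}|^2+|Q_{+3}|^2+|Q_{-3}|^2
+\tfrac32|Q_{33}|^2\,,
\label{e:norm}\\
D(\varphi):Q&=d_2Q_{--}z^2+d_1Q_{-3}z+\tfrac32D_{33}Q_{33}
+d_1^*Q_{+3}z^{-1}+d_2^*Q_{++}z^{-2}\,,
\label{e:harmonics}
\end{align}
where $d_1=D_{+3}$ and $d_2=D_{++}/4$ are evaluated at $\varphi=0$. If
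$\hat u$ points at an angle $\gamma$ north of east,
\be
d_1=\tfrac12\cos\beta\,(\sin\beta\cos2\gamma+i\sin2\gamma)\,,\qquad
d_2=-\tfrac18\left[(1+\sin^2\beta)\cos2\gamma
+2i\sin\beta\sin2\gamma\right].
\ee
We call the detector \emph{regular} if $d_1d_2\ne0$. This fails only at
the poles, and on the equator when the arms lie along the cardinal
directions or at $45^\circ$ to them. In general
\be
w\equiv\min(|d_1|^2,4|d_2|^2)\ge\tfrac1{16}\sin^22\beta\,.
\ee
A plane wave has $|h|^2=2(|h_+|^2+|h_\times|^2)$ and
$h_{33}=h_+\sin^2\theta$, where $\theta$ is measured from $\hat e_3$.
The last term of (\ref{e:norm}) is therefore at most $\frac34|h|^2$.
Averaging the squared modulus of (\ref{e:harmonics}) over a day gives
\be
\left\langle|D(\varphi):h|^2\right\rangle_\varphi
\ge\tfrac12w\left(|h_+|^2+|h_\times|^2\right).
\label{e:pol}
\ee
Thus a regular detector sees both polarizations from every direction.

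\section{Completeness of a single interferometer}
\label{s:complete}

Our first result is the following.
\begin{quote}
\emph{At any frequency, the response of one regular detector over any
time interval determines:
(a) an arbitrary monochromatic sky, if $R_M>0$;
(b) any finite monochromatic sky, if $R_M=0$.
For a detector that is not regular, both statements fail.}
\end{quote}
The last claim follows from (\ref{e:harmonics}). If $d_2=0$, waves
travelling along $\hat e_3$ are invisible. If $d_1=0$, so are
$\times$-polarized waves travelling in the equatorial plane.

By linearity, (a) and (b) amount to showing that $r(t)=0$ implies
$h_{ab}=0$. Since $r(t)$ is analytic, it vanishes for all $t$ if it
vanishes on an interval. Since the angles are dense, we then have
\be
D(\varphi):H\big(\vec X(\psi,\chi)+\vec y(\varphi)\big)=0
\qquad\text{for all }\varphi,\psi,\chi\,.
\label{e:null}
\ee
We will use the classical fact, proved in Appendix~\ref{s:exp}, that if
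$c_j$ and $g_j$ are algebraic functions and no difference $g_j-g_k$
with $j\ne k$ is constant, then
\be
\sum_jc_je^{g_j}=0\quad\Longrightarrow\quad\text{every }c_j=0\,.
\label{e:indep}
\ee

\subsection{Arbitrary skies}
\label{s:arbitrary}

Let $R_M>0$ and fix $\varphi$. As a function of $\vec X$, the left side
of (\ref{e:null}) is the Fourier transform of the scalar measure
\be
D(\varphi):h(\hat k)\,e^{-i\kappa\hat k\cdot\vec y(\varphi)}\,
\dd^2\Omega_{\hat k}\,.
\ee
This transform is analytic and vanishes on the annulus
$R_O-R_M\le|\vec X|\le R_O+R_M$ of the ecliptic. It therefore vanishes
on the whole ecliptic plane, so the projection of the measure onto that
plane is zero. The projection identifies $\hat k$ only with its mirror
image $\hat k'=\hat k-2(\hat k\cdot\hat n)\hat n$. Hence, for almost
every $\hat k$,
\be
D(\varphi):h(\hat k)+D(\varphi):h(\hat k')\,
e^{2i\kappa(\hat k\cdot\hat n)(\hat n\cdot\vec y)}=0\,,\qquad
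\hat n\cdot\vec y=b\cos\epsilon-a\sin\epsilon\sin\varphi\,.
\label{e:mirror}
\ee
(For a general measure, $h$ here is its density with respect to the sum
of its total variation and the mirror image of that variation, and
``almost every'' refers to this sum.) Using a countable dense set of
$\varphi$ and then continuity, we may take the exceptional set of
$\hat k$ to be the same for all $\varphi$.

If $\hat k\cdot\hat n=0$, then $\hat k'=\hat k$, and (\ref{e:mirror})
says that $D(\varphi):h(\hat k)=0$ for all $\varphi$. Otherwise the
exponent is a non-constant rational function of $z$, because $a\ne0$
for a regular detector. Then (\ref{e:indep}) gives the same conclusion.
In both cases $h(\hat k)=0$ by (\ref{e:pol}), which proves (a).

Circular orbits are not essential here. The proof applies to any
analytic quasi-periodic $\vec X(t)$ whose frequencies are independent
of $\omega_E$, provided the closure of its track contains an open piece
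of a plane that is not parallel to the equator.

\subsection{Finite skies without the monthly motion}
\label{s:finite}

For $R_M=0$ the annulus shrinks to a circle, and a different argument
is needed. The Cartesian components of $Y^{G}_{(lm)ab}$ and
$Y^{C}_{(lm)ab}$ are polynomials in $\hat k$. A finite sky can thus be
written as
\be
h(\hat k)=\sum_{L=0}^NP_L(\hat k)+\sum_ph_p\,\delta^2(\hat k,\hat k_p)\,,
\ee
where the $\hat k_p$ are distinct, and each $P_L$ is a symmetric
traceless tensor of homogeneous harmonic polynomials of degree $L$.
With $x\equiv(\vec x\cdot\vec x)^{1/2}$, the plane-wave expansion gives
\be
H(\vec x)=4\pi\sum_{L=0}^N(-i)^L\frac{j_L(\kappa x)}{x^L}P_L(\vec x)
+\sum_ph_p\,e^{-i\kappa\hat k_p\cdot\vec x}\,.
\ee
Each $j_L(u)$ is the sum of a term $e^{iu}u^{-L-1}q_L(u)$, where $q_L$
is a polynomial with $q_L(0)\ne0$, and a similar term in $e^{-iu}$.
Equation~(\ref{e:null}) is therefore a relation among
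$e^{\pm i\kappa x}$ and $e^{-i\kappa\hat k_p\cdot\vec x}$, with
coefficients algebraic in $e^{i\varphi}$ and $e^{i\psi}$.

No two of these exponents differ by a constant. First,
$x^2=R_O^2+R_E^2+2\vec X\cdot\vec y$ is not constant. Second,
$(\hat k_p-\hat k_q)\cdot\vec x$ is not constant, because no non-zero
vector is normal to both the equator and the ecliptic. Third, for the
same reason $({\rm const}\pm\hat k_p\cdot\vec x)^2$ contains a second
harmonic of $\varphi$ or of $\psi$, so it cannot equal $x^2$, which
does not.

By (\ref{e:indep}), every coefficient vanishes. For the point sources
this gives $D(\varphi):h_p=0$, and so $h_p=0$. The coefficient of
$e^{i\kappa x}$, multiplied by $x^{2N+1}/4\pi$, gives
\be
\Phi(\varphi,\psi,x)\equiv\sum_{L=0}^N
\frac{(-i)^L}{\kappa^{L+1}}\,q_L(\kappa x)\,x^{2(N-L)}\,
D(\varphi):P_L(\vec x)=0\,.
\ee
The product $\Phi(\varphi,\psi,x)\Phi(\varphi,\psi,-x)$ is even in $x$,
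and hence is a trigonometric polynomial in the two angles. It vanishes
for real angles, and so for complex ones. Choosing complex angles for
which $x=0$ isolates the highest degree:
\be
D(\varphi):P_N(\vec x)=0\qquad\text{whenever }
\vec x=R_O\hat w(\psi)+\vec y(\varphi)
\text{ has }\vec x\cdot\vec x=0\,.
\label{e:cone1}
\ee
Transversality gives a second condition. The polynomial
$k^a\sum_LP_{L\,ab}(\vec k)$ vanishes on the unit sphere, so it is a
multiple of $\vec k\cdot\vec k-1$. Its part of degree $N+1$ is then a
multiple of $\vec k\cdot\vec k$, and so
\be
\zeta^aP_{N\,ab}(\vec\zeta)=0\qquad\text{whenever }
\vec\zeta\cdot\vec\zeta=0\,.
\label{e:cone2}
\ee
We show in Appendix~\ref{s:cone} that (\ref{e:cone1}) and
(\ref{e:cone2}) force $P_N=0$. The reason is that a generic complex
null direction is met at four sidereal angles, while (\ref{e:cone2})
leaves only two unknowns. The sky therefore has no highest non-zero
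degree, which proves (b).

In particular, the responses to any $M$ multipole or pixel modes are
linearly independent analytic functions of time. The determinant of
their values at $M$ times is then analytic and not identically zero.
Hence $M$ noise-free samples from one detector, taken at almost any
times, recover all $M$ modes. This establishes, for every $l_{\rm max}$
and every pixel grid, the counting rule that was checked numerically
for one grid in \cite{Romano}.

Both the rotation and the orbit are needed. If $\vec X=0$, a mode
$(lm)$ responds as $e^{im\varphi}$. A network then has rank at most
$N_d(2l_{\rm max}+1)$, while there are $2[(l_{\rm max}+1)^2-4]$
unknowns. Without rotation, one detector misses one polarization in
each direction. Its rank is then at most $N_{\rm pix}$, which accounts
for the drop after 768 singular values seen in \cite{Romano}.

\subsection{Conditioning of pixel maps}
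\label{s:conditioning}

Uniqueness does not by itself imply that recovery survives noise.
Consider $N_{\rm pix}$ pixels, each treated as a plane wave, and white
noise of unit spectral density. For a long observation, the Fisher
matrix per unit time is an average over the three angles:
\be
{\cal F}_{pA,qA'}=J_0(\kappa R_O\Delta_{pq})\,J_0(\kappa R_M\Delta_{pq})
\left\langle F^A_pF^{A'}_q\,
e^{i\kappa(\hat k_p-\hat k_q)\cdot\vec y}\right\rangle_\varphi\,,
\label{e:fisher}
\ee
where $\Delta_{pq}$ is the length of the projection of
$\hat k_p-\hat k_q$ onto the ecliptic. Let ${\cal G}$ be the part of
${\cal F}$ with $p=q$, which describes each pixel observed in
isolation. By (\ref{e:pol}), ${\cal G}\ge w/2$.

Let $\lambda_i$ be the eigenvalues of
${\cal G}^{-1/2}{\cal F}{\cal G}^{-1/2}$. The diagonal blocks of this
matrix are unit matrices. Apart from the Bessel factors, each
off-diagonal block is a matrix of inner products between two
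orthonormal pairs of functions, so its squared Frobenius norm is at
most 2. Thus
\be
\sum_i(\lambda_i-1)^2\le2\sum_{p\ne q}J_0^2(\kappa R_O\Delta_{pq})\,.
\ee
Now $J_0^2(u)\le2/(\pi u)$ for $u>0$ (Theorem~7.31.2 of \cite{Szego}).
Also, the average of $1/\Delta_{pq}$ over rigid rotations of the grid
is $\pi/(2|\hat k_p-\hat k_q|)$. For any grid, averaged over its
orientation, we obtain
\be
\left\langle\frac1{2N_{\rm pix}}\sum_i(\lambda_i-1)^2\right\rangle
\le\frac1{\kappa R_ON_{\rm pix}}
\sum_{p\ne q}\frac1{|\hat k_p-\hat k_q|}\,.
\label{e:spread}
\ee
For independent, uniformly distributed directions, the right side
averages to $(N_{\rm pix}-1)/(\kappa R_O)$. By Chebyshev's inequality,
the expected fraction of the $\lambda_i$ below $1/2$ is at most four
times this. The same then holds for the fraction of eigenvalues of
${\cal F}$ below $w/4$.

At 100~Hz we have $\kappa R_O=3.1\times10^5$. For 768 random pixels,
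the rms deviation of the $\lambda_i$ from unity is thus below 5\%.

\section{Skies of finite linewidth}
\label{s:linewidth}

\subsection{Recovered fraction of the sky}

We now let the sky be a sum of $M$ fixed patterns,
$h_{ab}(f,\hat k)=\sum_\alpha a_\alpha(f)Y_{\alpha\,ab}(\hat k)$, which
may be pixels or multipoles. The amplitudes are independent stationary
complex Gaussian processes, with spectral density $S_a$ in the band
${\cal B}=[f_0-B/2,f_0+B/2]$ and zero outside it. The $N_d$ detectors
observe for a time $T$, and have independent white Gaussian noise of
density $S_n$. Their responses are
\be
r_I(t)=\sum_\alpha\int_{\cal B}\dd f\,a_\alpha(f)R_{I\alpha}(f,t)
e^{i2\pi ft}\,,\qquad
R_{I\alpha}=\int_{S^2}\dd^2\Omega_{\hat k}\,D_I(t):Y_\alpha(\hat k)\,
e^{-i2\pi f\hat k\cdot\vec x_I(t)/c}\,.
\ee
Put $\rho=S_a/S_n$. Let $\bar{\mb R}$ be this linear map multiplied by
$\sqrt\rho$, so that $\mb S=\bar{\mb R}\bar{\mb R}^\dagger$ is the
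whitened signal covariance. The posterior covariance of the sky is
$S_a(1+\bar{\mb R}^\dagger\bar{\mb R})^{-1}$. The posterior mean
therefore has total expected energy $S_aN_{\rm eff}$, where
\be
N_{\rm eff}=\tr\left[\mb S(1+\mb S)^{-1}\right].
\ee
The expected energy of the sky in a time $T$ is $S_aMBT$, so we define
the \emph{recovered fraction}
\be
\eta\equiv\frac{N_{\rm eff}}{MBT}\,.
\ee
The posterior mean minimizes the mean-square error. Over a stretch of
length $T$, no estimator, linear or not, thus has a mean-square error
below $1-\eta$ times the sky power. By the Cauchy--Schwarz inequality,
none has a match above $\sqrt\eta$. Here the match is the normalized
inner product of the true and estimated skies, as in \cite{Romano},
with each product averaged over time and over the ensemble.

\subsection{Upper bound}
\label{s:bound}

Let $t_E=2\pi/\omega_E$ be the sidereal day, and let
$Y=\max_\alpha\int\dd^2\Omega\,|Y_\alpha|$. Then $Y^2=2$ for pixels and
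$Y^2\le4\pi$ for orthonormal harmonics. Define
\be
v_+=\omega_E\left[R_O\sinh\frac{\omega_O}{\omega_E}
+R_M\sinh\frac{\omega_M}{\omega_E}+R_E\sinh1\right]
\approx30.3~{\rm km/s}\,,\qquad
W_+=\frac{2(f_0+B/2)v_+}{c}\,.
\ee
The speed $v_+$ is 2\% above the orbital speed $v=R_O\omega_O$. Our
second result is that, \emph{for any network and any $\Delta>0$,}
\be
\limsup_{T\to\infty}\eta\le
\frac{N_d}{M}\left(1+\frac{W_++\Delta}{B}\right)
+N_d\,\rho\,Y^2e^{4-t_E\Delta}\,.
\label{e:bound}
\ee

To prove this, expand
$R_{I\alpha}(f,t)=\sum_\nu c_\nu e^{i2\pi\nu t}$. The series converges
absolutely, since $R_{I\alpha}$ is analytic in the three angles. At the
complex times $t\pm i/\omega_E$ we have
$|{\rm Im}\,\vec x_I|\le v_+/\omega_E$ from (\ref{e:motion}), and
$|D_I|^2\le e^4/2$ from (\ref{e:harmonics}). Hence
\be
|R_{I\alpha}(f,t\pm i/\omega_E)|^2\le\tfrac12Y^2e^{4+t_EW_+}\,.
\ee
By Parseval's identity, the time average of the left side is
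$\sum_\nu|c_\nu|^2e^{\mp2\nu t_E}$. Using one sign for each tail of the
series, we find
\be
\sum_{|\nu|\ge(W_++\Delta)/2}|c_\nu|^2\le Y^2e^{4-t_E\Delta}\,.
\label{e:tail}
\ee

Next let $\Pi$ project each data stream onto the Fourier modes
$e^{i2\pi jt/T}$ with $|j/T-f_0|\le(B+W_++\Delta)/2$. The operator
$\mb S(1+\mb S)^{-1}$ is bounded above by both 1 and $\mb S$, so
\be
N_{\rm eff}\le\tr\Pi+\tr[(1-\Pi)\mb S]
\le N_d\left[(B+W_++\Delta)T+1\right]
+\rho\sum_{I,\alpha}\int_{\cal B}\dd f\,
\left\|(1-\Pi)R_{I\alpha}e^{i2\pi ft}\right\|^2.
\ee
Terms of the series with $|\nu|<(W_++\Delta)/2$ are tones strictly
inside the pass band of $\Pi$, and contribute $o(T)$ to the squared
norm. The remaining terms contribute at most $T$ times (\ref{e:tail}),
plus $o(T)$. Dividing by $MBT$ and using dominated convergence in $f$
gives (\ref{e:bound}).

As an example, take the parameters of \cite{Romano}: $N_d=6$, $M=1536$,
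$f_0=100$~Hz and $B=0.25$~Hz, for which $W_+=0.0203$~Hz. With
$\Delta=10^{-3}$~Hz, the last term of (\ref{e:bound}) is below
$10^{-34}\rho$ and may be dropped. Then
\be
\eta\le0.0043\,,\qquad {\rm match}\le0.066\,.
\ee
For the 234 multipoles with $l\le10$, the match is at most 0.17. The
matches of 0.64--0.85 reported in \cite{Romano} were obtained with the
same sky amplitudes in every segment. They thus describe the
monochromatic case of Sec.~\ref{s:complete}, and do not carry over to a
stationary background that fills the frequency bin. Recovering even
half of the power in 1536 modes requires $B<1.7\times10^{-4}$~Hz.

\subsection{Exact result in the adiabatic limit}
\label{s:exact}

We can calculate $\eta$ exactly when the velocities and orientations
change slowly compared with the coherence time $1/B$. To define this
limit, divide the three angular frequencies by $\Lambda$, multiply
$R_O$ and $T$ by $\Lambda$, and let $\Lambda\to\infty$. The orbital
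speed and the Doppler width $W\equiv2f_0v/c$ stay fixed.

Take $N_{\rm pix}$ point sources with known directions, drawn
independently and uniformly, so that $M=2N_{\rm pix}$. Assume that the
detectors are at distinct sites and that no two detector tensors are
proportional. Our third result, derived in Appendix~\ref{s:adiabatic},
is that \emph{the recovered fraction, averaged over the directions,
satisfies}
\be
\eta_\infty\equiv\lim_{\rho\to\infty}\lim_{\Lambda\to\infty}
\langle\eta\rangle
=\frac1{MB}\int\dd f\,\big\langle\min(N_d,2K_f)\big\rangle\,.
\label{e:exact}
\ee
Here $K_f$ is the number of sources whose Doppler-shifted band contains
$f$. It is binomially distributed, with $N_{\rm pix}$ trials and
success probability $p_f={\rm Prob}(f/g\in{\cal B})$, where $g$ is
uniform on $[1-v/c,1+v/c]$.

The probability $p_f$ is positive on an interval of length $B+W$. Hence
\be
M\eta_\infty\to N_d\left(1+\frac WB\right)
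\qquad\text{as }N_{\rm pix}\to\infty\,.
\ee
This attains (\ref{e:bound}), apart from the small margin between
$W_++\Delta$ and $W$.

For narrow lines, let $B\to0$ and $N_{\rm pix}\to\infty$ with
$\bar K\equiv N_{\rm pix}B/W$ fixed. Across the Doppler band,
$N_{\rm pix}p_f\to\bar Kf/f_0$. Up to corrections of order $v/c$,
therefore,
\be
\eta_\infty=\frac{e^{-\bar K}}{2\bar K}\sum_{K=1}^\infty
\frac{\bar K^K}{K!}\min(N_d,2K)\,.
\label{e:poisson}
\ee
For two detectors this is $(1-e^{-\bar K})/\bar K$. For six it is
$[3-e^{-\bar K}(3+2\bar K+\bar K^2/2)]/\bar K$, which equals 0.98, 0.78
and 0.30 at $\bar K=1$, 3 and 10. For a large network the Poisson
distribution concentrates about its mean, and
\be
\eta_\infty\to\min(1,B_*/B)\,,\qquad B_*\equiv N_dW/M\,.
\ee
Thus $B_*$ is the critical linewidth for phase-coherent mapping.

\section{Discussion}
\label{s:discussion}

We have strengthened the sensitivity result of \cite{Romano} to a
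completeness result: one regular interferometer has no blind modes for
a monochromatic sky. We have also quantified the gain from virtual
interferometers. Motion adds information by spreading the sky over a
Doppler band of width $W$, so the gain is large for $B\ll W$ and
disappears for $B\gg W$. This spectral limit is separate from the
angular limits of \cite{Margalit,Renzini}, and applies even to a sky
made of a few smooth modes. It suggests that the natural targets of the
method are sets of overlapping narrow lines.

The results have several limitations:

(i) The uniqueness statements assume noise-free data and an exactly
known quasi-periodic motion. They rely on analytic continuation, and do
not imply that a short observation is useful in practice. The
conditioning bound (\ref{e:spread}) is for pixel maps and long
observations, and does not control the smallest eigenvalue.

(ii) Low multipoles about the SSB are determined, but poorly. For
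$\kappa x\gg l_{\rm max}^2$, the large-argument form of $j_L$ gives
$H\simeq(2\pi i/\kappa x)[h(\hat x)e^{-i\kappa x}
-h(-\hat x)e^{i\kappa x}]$. At leading order the detector samples such
a sky only within $R_E/R_O\approx4\times10^{-5}$~rad of the ecliptic. A
smooth sky and a grid of plane waves with the same pixel values are
thus not interchangeable.

(iii) We have not determined whether rotation and a circular orbit
alone fix a sky with infinitely many multipoles. Our proof for such
skies uses the monthly motion.

(iv) The bound (\ref{e:bound}) holds at Earth's actual angular
frequencies, whereas (\ref{e:exact}) is a limit. We expect the latter
to be accurate when $B$ is well above the daily Doppler shift, about
$10^{-4}$~Hz at 100~Hz, but we have not bounded the error.

\appendix

\section{Independence of exponentials}
\label{s:exp}

We prove (\ref{e:indep}) by a standard argument of differential algebra
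(cf.~\cite{Rosenlicht}). The functions may depend on several complex
variables, and are holomorphic on a common domain.

Suppose that there is a relation with non-zero coefficients, and take
one with the fewest terms. Dividing by its first term, we may write it
as $1+\sum_{j\ge2}c_je^{g_j}=0$, where no $g_j$ is constant.
Differentiating with respect to any variable gives a shorter relation,
with algebraic coefficients $\partial c_j+c_j\partial g_j$. These must
all vanish. Hence $c_2e^{g_2}$ is a non-zero constant, and $e^{g_2}$ is
algebraic.

Now restrict to a generic complex line, on which $g_2$ is not constant.
Then $g_2$ and $e^{g_2}$ both continue to meromorphic functions on a
compact Riemann surface. But $g_2$ has a pole on that surface, where
$e^{g_2}$ has an essential singularity. This is a contradiction.

\section{Vanishing of the highest multipole}
\label{s:cone}

Here we show that (\ref{e:cone1}) and (\ref{e:cone2}) imply $P_N=0$ for
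a regular detector. All complex null directions but one have the form
\be
\vec\zeta(s)=\vec e_++2s\,\hat e_3-s^2\vec e_-\,,\qquad s\in\mathbb C\,.
\ee
Let $Q=P_N(\vec\zeta(s))$. Contracting (\ref{e:cone2}) in turn with
$\vec e_-$, $\hat e_3$ and $\vec e_+$, and using $Q_{+-}=-Q_{33}$, we
find
\be
Q_{33}=2sQ_{-3}-s^2Q_{--}\,,\qquad
Q_{+3}=-3s^2Q_{-3}+2s^3Q_{--}\,,\qquad
Q_{++}=4s^3Q_{-3}-3s^4Q_{--}\,.
\label{e:transverse}
\ee

We next find the angles at which $\vec x$ is parallel to $\vec\zeta$.
Put $\xi=R_O^2-R_E^2>0$ and
\be
E(z,s)=\vec\zeta(s)\cdot\vec V(z)\,,\qquad
\vec V=\xi\hat n+2(\hat n\cdot\vec y)\,\vec y\,.
\ee
Suppose that $E=0$ and $\hat n\cdot\vec\zeta\ne0$. Then
$\vec\zeta\cdot\vec y\ne0$, and the null vector
$\vec x=-\xi\vec\zeta/(2\vec\zeta\cdot\vec y)$ satisfies
\be
\hat n\cdot(\vec x-\vec y)=0\,,\qquad
(\vec x-\vec y)\cdot(\vec x-\vec y)=\xi+R_E^2=R_O^2\,.
\ee
Hence $\vec x-\vec y=R_O\hat w(\psi)$ for some complex $\psi$. By
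(\ref{e:cone1}) and the homogeneity of $P_N$, we have $D(\varphi):Q=0$
at every root $z$ of $E$. From
\be
\vec\zeta\cdot\vec y=a(z-s^2z^{-1})+2bs\,,\qquad
\hat n\cdot\vec y=\tfrac i2a\sin\epsilon\,(z-z^{-1})+b\cos\epsilon\,,
\ee
we obtain
\be
E=ia^2\sin\epsilon\,(z^2+s^2z^{-2})
+2ab(\cos\epsilon+is\sin\epsilon)\,z
+(\text{terms in }z^0,\ z^{-1})\,.
\label{e:E}
\ee
For $s\ne0$, the quartic $z^2E$ thus has four non-zero roots.

These roots are distinct for all but finitely many $s$. To see this, it
suffices to show that the polynomial $z^2E(z,s)$ has no repeated
factor. Its discriminant as a quadratic in $s$ is
\be
4z^4\,\vec V\cdot\vec V
=4z^4\left[\xi^2+4R_O^2(\hat n\cdot\vec y)^2\right].
\ee
This is non-zero for real $\varphi$, so no repeated factor involves
$s$. A factor depending on $z$ alone would require a zero of
$z^2\vec V$. There is none at $z=0$, by (\ref{e:E}). For $z\ne0$, the
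identity $\vec V\cdot\vec y=(R_O^2+R_E^2)\,\hat n\cdot\vec y$ shows
that a zero would have $\hat n\cdot\vec y=0$, and then
$\vec V=\xi\hat n\ne0$.

For all but finitely many $s$, the polynomial $z^2D(\varphi):Q$, of
degree at most four, therefore vanishes at the four distinct roots of
$z^2E$. It follows that $D(\varphi):Q=C(s)E(z,s)$ for some number
$C(s)$. Comparing (\ref{e:harmonics}) with (\ref{e:E}) gives
\be
Q_{--}=C\,\frac{ia^2\sin\epsilon}{d_2}\,,\qquad
Q_{-3}=C\,\frac{2ab(\cos\epsilon+is\sin\epsilon)}{d_1}\,,\qquad
Q_{++}=C\,\frac{ia^2s^2\sin\epsilon}{d_2^*}\,.
\ee
The last relation in (\ref{e:transverse}) becomes
\be
Cs^2\left[ia^2\sin\epsilon\left(\frac1{d_2^*}+\frac{3s^2}{d_2}\right)
-\frac{8abs(\cos\epsilon+is\sin\epsilon)}{d_1}\right]=0\,.
\ee
The bracket is a polynomial in $s$ that is non-zero at $s=0$. So $C=0$
for all but finitely many $s$, and then $Q=0$ by (\ref{e:transverse}).
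By continuity $P_N$ vanishes on the whole null cone, and its components
are divisible by $\vec x\cdot\vec x$. The only harmonic polynomial with
this property is zero, so $P_N=0$.

\section{Derivation of the adiabatic recovered fraction}
\label{s:adiabatic}

\subsection{Reduction to a spectral matrix}

For point sources, the kernel of $\mb S$ is
\be
S_{IJ}(t,t')=\rho\sum_{p,A}F^A_{Ip}(t)F^A_{Jp}(t')
\int_{\cal B}\dd f\,e^{i2\pi f[\tau_{Ip}(t)-\tau_{Jp}(t')]}\,,\qquad
\tau_{Ip}=t-\hat k_p\cdot\vec x_I(t)/c\,.
\ee
The integral is at most $\min(B,1/\pi|\tau_{Ip}-\tau_{Jp}|)$ in
modulus. Thus $|S_{IJ}|\le{\rm const}/(1+B|t-t'|)$, uniformly in
$\Lambda\ge1$. Near the slow time $\sigma=t/\Lambda$, and for bounded
$t-t'$, the kernel converges uniformly to the stationary kernel
$\int\dd f\,\Sigma_{IJ}(\sigma,f)e^{i2\pi f(t-t')}$, where
\be
\Sigma_{IJ}=\rho\sum_{p:\,f/g_p\in{\cal B}}\frac1{g_p}
\sum_AU^A_I(\hat k_p)U^{A*}_J(\hat k_p)\,,\qquad
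U^A_I(\hat k)=F^A_I(\hat k)\exp\left[
-\frac{i2\pi f\,\hat k\cdot\vec y_I}{c-\hat k\cdot\vec v}\right].
\label{e:Sigma}
\ee
Here $\vec v(\sigma)$ is the orbital velocity and
$g_p=1-\hat k_p\cdot\vec v/c$. For a uniformly distributed direction,
$g_p$ is uniform on $[1-v/c,1+v/c]$.

Divide the observation into blocks of length $\ell$. Let $\mb S'$ be
the block-diagonal operator that has the corresponding stationary
kernel in each block. The decay bound and the uniform convergence give,
in the Hilbert--Schmidt norm and for large $\ell$,
\be
\limsup_{\Lambda\to\infty}\frac{\|\mb S-\mb S'\|^2}{T}
=O\!\left(\frac{\ln\ell}{\ell}\right),\qquad
\|\mb S\|^2+\|\mb S'\|^2=O(T)\,,\qquad
\tr\mb S-\tr\mb S'=o(T)\,.
\ee
Put $G(u)=u/(1+u)$. For $u,u'\ge0$, the values of $u-G(u)$ and
$u'-G(u')$ differ by at most $(u+u')|u-u'|$. The ordered eigenvalues of
the two operators obey the Hoffman--Wielandt inequality
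$\sum_i(u_i-u_i')^2\le\|\mb S-\mb S'\|^2$~\cite{Bhatia}. Hence
\be
|\tr G(\mb S)-\tr G(\mb S')|\le|\tr\mb S-\tr\mb S'|
+(\|\mb S\|+\|\mb S'\|)\,\|\mb S-\mb S'\|\,.
\ee
Divided by $T$, this tends to zero when $\Lambda\to\infty$ and then
$\ell\to\infty$.

Each block has the form $\Theta\hat\Sigma\Theta$, where $\hat\Sigma$ is
the stationary operator on the whole time axis and $\Theta$ projects
onto the block. We now follow the usual proof of Szeg\H{o}'s
theorem~\cite{GS}. Since $\|(1-\Theta)\hat\Sigma\Theta\|^2=O(\ln\ell)$,
removing the inner projectors from $\tr(\Theta\hat\Sigma\Theta)^j$
changes it by $o(\ell)$. What remains is $\ell\int\dd f\,\tr\Sigma^j$.
Approximating $G(u)/u$ uniformly by polynomials gives
$\ell^{-1}\tr G(\Theta\hat\Sigma\Theta)\to\int\dd f\,\tr G(\Sigma)$.
The sum over blocks is a Riemann sum in $\sigma$, so dominated
convergence yields
\be
\lim_{\Lambda\to\infty}\frac{N_{\rm eff}}T
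=\left\langle\int\dd f\,\tr G\big(\Sigma(\sigma,f)\big)
\right\rangle_\sigma\,.
\ee
As $\rho\to\infty$, the integrand increases to the rank of $\Sigma$.
Equation~(\ref{e:exact}) follows once we show that this rank is almost
surely $\min(N_d,2K_f)$.

\subsection{Rank of the spectral matrix}

By (\ref{e:Sigma}), the rank is the dimension of the span of the
vectors $U^+(\hat k_p)$, $U^\times(\hat k_p)\in\mathbb C^{N_d}$ of the
$K_f$ contributing sources. We add these sources one at a time. It is
enough to show that almost every new direction raises the dimension by
two, or by one if only one dimension remains.

First, $\delta_{IJ}(\hat k)\equiv F^+_IF^\times_J-F^\times_IF^+_J$ is
not identically zero for $I\ne J$. Indeed,
$F^+_I+iF^\times_I=D_I^{ab}m_am_b$, where
$\vec m=\hat\theta+i\hat\phi$ runs over all null directions as $\hat k$
runs over the sphere. If $\delta_{IJ}$ vanished identically, the
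rational function
$D_J^{ab}\zeta_a\zeta_b/D_I^{ab}\zeta_a\zeta_b$ of $s$ would be real,
and so constant. The two detector tensors would then be proportional.

Order the detectors by the projection of $\vec y_I$ on an axis for
which these projections are distinct. Suppose that the span so far has
codimension at least two. Choose two linear forms $\mu$, $\mu'$ that
vanish on it, and whose last non-zero entries are at different
detectors $I$ and $J$. The determinant of these forms on
$U^+(\hat k)$, $U^\times(\hat k)$ is
\be
\sum_{I'\le I}\ \sum_{J'\le J}\mu_{I'}\mu'_{J'}\,
\delta_{I'J'}(\hat k)\exp\left[
-\frac{i2\pi f\,\hat k\cdot(\vec y_{I'}+\vec y_{J'})}
{c-\hat k\cdot\vec v}\right].
\ee
Because of the ordering, the vector $\vec y_I+\vec y_J$ occurs in only
one term, and that term has a non-zero coefficient. Distinct vectors
give exponents whose difference is not constant. By (\ref{e:indep}),
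applied in stereographic coordinates, the determinant is not
identically zero. Being analytic, it is non-zero for almost every
$\hat k$, and the dimension rises by two. If the codimension is one,
the same argument applies with a single form and with $F^A_I$ in place
of $\delta_{IJ}$. This completes the derivation.

\begin{thebibliography}{99}
\bibitem{Romano} J.~D. Romano, S.~R. Taylor, N.~J. Cornish, J.~Gair,
C.~M.~F. Mingarelli, and R.~van Haasteren, Phys. Rev. D {\bf 92},
042003 (2015), arXiv:1505.07179.
\bibitem{AllenOttewill} B.~Allen and A.~C. Ottewill, Phys. Rev. D
{\bf 56}, 545 (1997).
\bibitem{Thrane} E.~Thrane et al., Phys. Rev. D {\bf 80}, 122002
(2009).
\bibitem{Review} J.~D. Romano and N.~J. Cornish, Living Rev. Relativ.
{\bf 20}, 2 (2017).
\bibitem{Gair} J.~Gair, J.~D. Romano, S.~Taylor, and C.~M.~F.
Mingarelli, Phys. Rev. D {\bf 90}, 082001 (2014).
\bibitem{CvH} N.~J. Cornish and R.~van Haasteren, arXiv:1406.4511.
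\bibitem{Margalit} A.~Margalit, C.~R. Contaldi, and M.~Pieroni, Phys.
Rev. D {\bf 102}, 083506 (2020), arXiv:2004.01727.
\bibitem{Renzini} A.~I. Renzini, J.~D. Romano, C.~R. Contaldi, and
N.~J. Cornish, Phys. Rev. D {\bf 105}, 023519 (2022),
arXiv:2107.02292.
\bibitem{Curylo} M.~Cury{\l}o, E.~Thrane, P.~D. Lasky, and D.~S.
Gaynor, arXiv:2604.19073.
\bibitem{Andrianov} S.~A. Andrianov and S.~M. Kopeikin,
arXiv:2607.19329.
\bibitem{JKS} P.~Jaranowski, A.~Kr\'olak, and B.~F. Schutz, Phys. Rev.
D {\bf 58}, 063001 (1998).
\bibitem{Crowder} J.~Crowder and N.~J. Cornish, Phys. Rev. D {\bf 70},
082004 (2004), arXiv:gr-qc/0404129.
\bibitem{Pierini} L.~Pierini et al., Phys. Rev. D {\bf 106}, 042009
(2022), arXiv:2209.09071.
\bibitem{HMR} H.~Hedenmalm and A.~Montes-Rodr\'iguez, Ann. Math.
{\bf 173}, 1507 (2011).
\bibitem{GJ} K.~Gr\"ochenig and P.~Jaming, arXiv:1608.06738.
\bibitem{FGJ} A.~Fern\'andez-Bertolin, K.~Gr\"ochenig, and P.~Jaming,
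arXiv:1711.05520.
\bibitem{UV} J.~Unnikrishnan and M.~Vetterli, arXiv:1211.0135.
\bibitem{Pizzo} A.~Pizzo, T.~L. Marzetta, and L.~Sanguinetti,
arXiv:1911.07516.
\bibitem{GS} U.~Grenander and G.~Szeg\H{o}, \emph{Toeplitz Forms and
Their Applications} (University of California Press, Berkeley, 1958).
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.
(American Mathematical Society, Providence, 1975).
\bibitem{Rosenlicht} M.~Rosenlicht, Am. Math. Monthly {\bf 79}, 963
(1972).
\bibitem{Bhatia} R.~Bhatia and L.~Elsner, Proc. Indian Acad. Sci.
(Math. Sci.) {\bf 104}, 483 (1994).
\end{thebibliography}

\end{document}
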